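\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{observation}[proposition]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{conjecture}[proposition]{Conjecture}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Db}{\mathbb{D}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Vc}{\mathcal{V}}
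\newcommand{\gL}{\mathfrak{g}}
\newcommand{\sL}{\mathfrak{s}}
\newcommand{\kL}{\mathfrak{k}}
\newcommand{\pL}{\mathfrak{p}}
\newcommand{\zL}{\mathfrak{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\wt}[1]{\widetilde{#1}}

\begin{document}

\title[Smoothly bounded domains in hyperbolic manifolds]{Smoothly bounded domains in hyperbolic manifolds with compact quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a relatively compact domain with $\Cc^{1,\alpha}$ boundary in a Kobayashi hyperbolic manifold, whose automorphism group acts co-compactly, is the product of a ball and a compact complex manifold. This settles in every dimension a classification problem that Cheung, Fu, Krantz, and Wong studied for surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex manifold of dimension $d$ and let $\Omega\subset X$ be a relatively compact domain. The boundary $\partial\Omega$ is $\Cc^1$ (respectively $\Cc^{1,\alpha}$) if $\Omega=\{\delta>0\}$ for a function $\delta:X\to\Rb$ of that class with $d\delta\neq0$ on $\{\delta=0\}$.

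We say that $\Omega$ \emph{has a compact quotient} if the translates of some compact subset by the biholomorphism group $\Aut(\Omega)$ cover $\Omega$. This happens when $\Omega$ is homogeneous, and when it is a regular covering of a compact complex manifold. For example, let $\Bb_k\subset\Cb^k$ be the unit ball and let $N$ be a compact Kobayashi hyperbolic manifold. Then $\Bb_k\times N$ has a compact quotient, and it has smooth boundary in the hyperbolic manifold $(2\Bb_k)\times N$.

Our main result says that there are no other examples.

\begin{theorem}\label{thm:main}
Suppose $X$ is a Kobayashi hyperbolic complex manifold and $\Omega\subset X$ is a relatively compact domain with non-empty $\Cc^{1,\alpha}$ boundary, where $\alpha>0$. If $\Omega$ has a compact quotient, then $\Omega$ is biholomorphic to $\Bb_k\times N$ for some $k\geq1$ and some compact complex manifold $N$.
\end{theorem}

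Here $N$ may be a point. We do not assume that $X$ is K\"ahler or that $\Aut(\Omega)$ has a discrete co-compact subgroup.

\begin{corollary}\label{cor:main}
Suppose $\Omega$ is as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item If $d=2$, then $\Omega$ is biholomorphic to $\Bb_2$ or to the product of the disk and a compact Riemann surface.
\item If $\Omega$ contains no compact complex submanifold of positive dimension, or if some boundary point lies on no non-constant analytic disk in $\partial\Omega$, then $\Omega$ is biholomorphic to $\Bb_d$.
\item If $\Omega$ is a regular covering of a compact complex manifold $M$, then a finite cover of $M$ is the product of $N$ and a compact ball quotient.
\end{enumerate}
\end{corollary}

In $\Cb^d$ the compact factor cannot occur. There the ball was characterized by Wong~\cite{W1977} and Rosay~\cite{R1979} among domains with $\Cc^2$ boundary, and by Zimmer~\cite{Z2019} among domains with $\Cc^{1,1}$ boundary that cover a compact manifold. Cheung, Fu, Krantz, and Wong took up the classification problem for domains in manifolds and obtained the following result in dimension two.

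\begin{theorem}[Cheung--Fu--Krantz--Wong~\cite{CFKW2002}]\label{thm:CFKW}
A smoothly bounded domain with a compact quotient in a hyperbolic complex surface is biholomorphic to the ball or is covered by the bidisk.
\end{theorem}

In higher dimensions the ball has been recognized under extra hypotheses. Gaussier, Kim, and Krantz~\cite{GKK2002} proved the Wong--Rosay theorem in manifolds at a strongly pseudoconvex point. Newsome~\cite{N2025} adapted Zimmer's argument to hyperbolic manifolds, in a setting where the conclusion is again the ball. To our knowledge no classification was known for $d\geq3$, even for $\Cc^\infty$ boundaries. For $d=2$, Corollary~\ref{cor:main} sharpens Theorem~\ref{thm:CFKW} by identifying the domain itself. Related recent theorems replace boundary regularity by convexity~\cite{KLW} or semialgebraicity~\cite{O2026}.

The arguments in $\Cb^d$ start at a boundary point farthest from the origin, near which automorphisms squeeze the whole domain. In a manifold there may be no such point, since $\partial\Omega$ can be Levi flat. Moreover, no single boundary point can prove Theorem~\ref{thm:main}: near a smooth boundary point of the bidisk, nothing shows that the second factor is non-compact.

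\begin{remark}\
\begin{enumerate}
\item Only a neighborhood of $\overline\Omega$ needs to be hyperbolic, so the theorem applies in every Stein manifold.
\item The polydisk shows that a Lipschitz boundary is not enough. For $\Cc^1$ boundaries we prove the theorem with a bounded symmetric domain in place of $\Bb_k$, see Proposition~\ref{prop:product}.
\item Hyperbolicity cannot simply be dropped. The homogeneous domain $\{\abs{z_0}^2+\abs{z_1}^2<\abs{z_2}^2+\abs{z_3}^2\}\subset\mathbb{P}^3$ has smooth boundary and only constant holomorphic functions.
\end{enumerate}
\end{remark}

\subsection{A conjecture} The last example is not itself hyperbolic, which suggests the following statement. We do not prove it here.

\begin{conjecture}
Theorem~\ref{thm:main} holds for an arbitrary complex manifold $X$, provided that $\Omega$ is Kobayashi hyperbolic.
\end{conjecture}

\subsection{Outline of the proof of Theorem~\ref{thm:main}}
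The plan comes from~\cite{Z2019}. There, rescaling at the boundary reveals a one-parameter group of translations, this group forces the domain to be symmetric, and a comparison of growth rates along a normal line forces rank one. The idea of producing automorphisms from rescaled translations goes back to Frankel~\cite{F1989}. Each step needs a different proof in our setting.

\medskip
\emph{Step 1:} We rescale the inward normal vector field, and we do so at \emph{every} boundary point. A Harnack inequality for $\delta$ gives convergence, in place of the exterior ball used in~\cite{Z2019}. After a correction by a positive factor, the limit is a holomorphic vector field $Y$ on $\Omega$ whose flow exists for all complex times with non-negative real part.

\medskip
\emph{Step 2:} The flows from Step 1 can move any point into a fixed compact set. Using this, we show that $\Omega=D\times N$ with $D$ symmetric and $N$ compact. The theorem of Frankel and Nadel~\cite{F1995,N1990} used in~\cite{Z2019} is not available, because we have neither a discrete group nor an ample canonical bundle. We work instead with an invariant convex cone in the Lie algebra of $\Aut(\Omega)$.

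\medskip
\emph{Step 3:} A degree argument gives a normal line along which $Y$ has maximal rank. If $D$ is not a ball, then the invariant metric grows along this line almost like $1/\delta$ in two independent directions. A $\Cc^{1,\alpha}$ boundary allows only one.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
From now on $X$ is hyperbolic, $\Omega=\{\delta>0\}$ is a relatively compact domain with non-empty $\Cc^1$ boundary, $G=\Aut(\Omega)$, and $L\subset\Omega$ is a compact set with $G\cdot L=\Omega$. The letter $C$ denotes positive constants that may change from line to line.

Tangent vectors are real, and multiplication by $i$ is the complex structure. We fix a Hermitian metric $\abs{\cdot}$ on $X$. Let $\omega$ be the continuous complex linear one-form with $\Real\omega=d\delta$. Finally, $e_1,\dots,e_d$ is the standard basis of $\Cb^d$ and
\[
\Hc=\{\zeta\in\Cb:\Real\zeta>-1\}.
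\]

\subsection{Invariant metrics}
We refer to~\cite{K1998} for the Kobayashi metric $k_\Omega$ and the Kobayashi distance $K_\Omega$. Since $\Omega$ is hyperbolic, $G$ is a Lie group acting properly. So it preserves a Hermitian metric $\norm{\cdot}$ on $\Omega$~\cite{P1961}, whose distance and open balls we denote by $\dist$ and $B(x;r)$. By co-compactness this metric is complete, and
\begin{equation}\label{eq:metrics}
C^{-1}\norm{v}\leq k_\Omega(x;v)\leq C\norm{v},\qquad \abs{v}\leq C\norm{v}.
\end{equation}
The last inequality holds because $k_\Omega\geq k_X$ and $X$ is hyperbolic.

The Arzel\`a--Ascoli theorem now has two consequences. First, the closure $\overline G$ of $G$ among the maps $\Omega\to\overline\Omega$ is compact for locally uniform convergence. Second, a sequence of holomorphic maps from a connected manifold into $\Omega$ that is bounded at one point has a convergent subsequence. This remains true if the maps are only defined on sets exhausting the manifold. By co-compactness, Cauchy estimates on balls $B(x;r)$ of a fixed radius hold uniformly in $x$.

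\subsection{Vector fields}
Write $\exp(tZ)$ for the flow of a holomorphic vector field $Z$. We call $Z$ \emph{semicomplete} if the flow exists for all $t\geq0$. If in addition $iZ$ is complete, then $\exp(\zeta Z)$ is a holomorphic self-map for $\Real\zeta\geq0$, and it depends holomorphically on $\zeta$.

The Lie algebra $\gL$ of $G$ consists of the complete holomorphic vector fields on $\Omega$. We fix a norm $\abs{\cdot}_{\gL}$ on it. If $Z(x)=0$, then $dZ(x)$ denotes the linearization of $Z$, an endomorphism of $T_x\Omega$. The next lemma is standard; compare~\cite{AB2011} for part (1).

\begin{lemma}\label{lem:fields}\
\begin{enumerate}
\item The semicomplete fields on $\Omega$ form a closed convex cone.
\item Let $Z$ be a holomorphic vector field on a closed complex submanifold of $\Omega$. If $Z$ and $iZ$ are complete, for instance if $\norm{Z}$ is bounded, then $Z=0$. In particular, if $A\in\gL$ and $\{g_*A:g\in G\}$ is bounded, then $A=0$.
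\item If $A\in\gL$ vanishes at $x$, then $\ad A$ is semisimple with imaginary eigenvalues. For $x$ in a fixed compact set, $\abs{A}_{\gL}$ is at most a constant times the spectral radius of $dA(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $Z$ be a limit of semicomplete fields or a sum of two. Wherever $\exp(tZ)$ is defined for $t>0$, it is a locally uniform limit of holomorphic self-maps of $\Omega$; for a sum, use the Lie--Trotter formula. By~\eqref{eq:metrics} its differential has norm at most $C$. The flow preserves $Z$, so each forward trajectory has bounded speed and exists for all time.

(2) The complex orbits are entire curves, hence constant.

(3) The stabilizer of $x$ is compact and $dA(x)$ is skew-Hermitian. A Killing field is determined by its $1$-jet at any point, which gives the estimate.
\end{proof}

\subsection{Charts at the boundary}
By compactness there is $r_0>0$ such that every $\xi\in\partial\Omega$ has an \emph{adapted chart}. By this we mean a neighborhood $U$ containing the $r_0$-ball about $\xi$ in $X$, identified biholomorphically with a Euclidean ball centered at $0=\xi$, such that
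\[
\omega_\xi=dz_1,\qquad\text{and}\qquad \abs{\omega(e_1)-1}\leq 1/2,\quad\abs{e_1}\leq C\ \text{ on }U.
\]
Using~\eqref{eq:metrics}, fix $r>0$ so that every ball $B(x;2r)$ has diameter less than $r_0/2$ in $X$. Then $\varphi(B(x;2r))\subset U$ whenever $\varphi\in\overline G$ and $\varphi(x)=\xi$.

Since $\delta$ is $\Cc^1$, if $x_n\in\Omega$ converges to $\xi$, then in an adapted chart
\begin{equation}\label{eq:C1}
\delta\big(x_n+\delta(x_n)v\big)/\delta(x_n)\longrightarrow1+\Real v_1
\end{equation}
locally uniformly in $v\in\Cb^d$.

\begin{observation}\label{obs:disks}\
\begin{enumerate}
\item $\delta(x)\norm{v}\leq C\abs{v}$ for all $x\in\Omega$ and $v\in T_x\Omega$.
\item As $x\to\partial\Omega$, $\delta(x)\norm{v}\to0$ uniformly over $v\in\ker\omega_x$ with $\abs v\leq1$.
\item Suppose $x_n\to\xi\in\partial\Omega$, $g_n\in G$, $g_n^{-1}x_n\to y\in\Omega$, and $g_n\to\varphi$. Then a subsequence of
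\[
h_n(\zeta)=g_n^{-1}\big(x_n+\delta(x_n)\zeta e_1\big)
\]
converges locally uniformly to a holomorphic map $h:\Hc\to\Omega$ with $h(0)=y$ and $\varphi\circ h\equiv\xi$.
\end{enumerate}
\end{observation}

\begin{proof}
Let $x_n\to\xi$ and $v_n\to v$. By~\eqref{eq:C1}, the map $\zeta\mapsto x_n+\delta(x_n)\zeta v_n$ eventually sends any compact subset of $\{1+\Real(\zeta v_1)>0\}$ into $\Omega$. This gives (3). It also gives $\limsup\delta(x_n)k_\Omega(x_n;v_n)\leq\abs{\omega_\xi(v)}$, which implies (1) and (2).
\end{proof}

\section{A Harnack inequality}

\begin{proposition}\label{prop:harnack}
There exists $C>0$ such that for all $x,x'\in\Omega$
\[
\abs{\log\delta(x)-\log\delta(x')}\leq C+C\dist(x,x').
\]
\end{proposition}

Define
\[
\underline\delta(x)=\min\{\delta(x'):\dist(x,x')\leq r\}\quad\text{and}\quad Q=\delta/\underline\delta.
\]
Since $\dist$ is a length metric, it suffices to show that $Q$ is bounded. Assume that it is not, and let $x_n$ maximize $Q$ on the compact set $\{\delta\geq1/n\}$. Then $Q(x_n)\to\infty$. Choose $g_n\in G$ with $g_n^{-1}x_n\in L$. After passing to a subsequence we are in the situation of Observation~\ref{obs:disks}(3), whose notation we keep.

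Let $U$ be an adapted chart at $\xi$ and let $\Vc$ be the component of $\varphi^{-1}(U)$ containing $y$. Then $\Vc$ contains $B(h(\zeta);2r)$ for every $\zeta\in\Hc$. Put $\epsilon_n=\underline\delta(x_n)$ and $Z_n=\epsilon_ng_n^*e_1$. The complex flow of $Z_n$ is
\[
F_n^\zeta(x)=g_n^{-1}(g_nx+\epsilon_n\zeta e_1).
\]
Since $\delta$ increases in the direction $e_1$, the maps $F_n^t$ with $0\leq t\leq1$ are defined on any given compact subset of $\Vc$ once $n$ is large.

\begin{lemma}
A subsequence of $Z_n$ converges locally uniformly on $\Vc$ to a holomorphic vector field $Z\not\equiv0$.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:disks}(1), $\norm{Z_n}\leq C$ on $B(y;r/2)$. So if $n_j\to\infty$ and $t_j\downarrow0$, then $F_{n_j}^{t_j}\to\id$ near $y$. By normality and the identity theorem, this convergence is locally uniform on $\Vc$. Hence, on a small coordinate ball about any point of $\Vc$, there is $t>0$ such that $\abs{F_n^s-\id}\leq1$ and $\abs{dF_n^s-I}\leq1/2$ for $0\leq s\leq t$ and large $n$. The identity
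\[
F_n^t-\id=\Big(\int_0^tdF_n^s\,ds\Big)Z_n
\]
then gives $\abs{Z_n}\leq2/t$ on that ball. So a subsequence converges to some $Z$.

Choose $x_n'$ with $\dist(x_n,x_n')\leq r$ and $\delta(x_n')=\epsilon_n$. The points $g_n^{-1}x_n'$ stay in a compact subset of $\Vc$. The line $x_n'-t\epsilon_ne_1$ reaches $\partial\Omega$ at some time $t\leq2$. So the backward $Z_n$-trajectory of $g_n^{-1}x_n'$ leaves every compact subset of $\Omega$ within time $2$. This is impossible if $Z\equiv0$.
\end{proof}

\begin{lemma}\label{lem:eigen}
$Z\circ h\equiv0$, and the eigenvalues of $dZ(h(T))$ tend to $0$ as $T\to+\infty$.
\end{lemma}

\begin{proof}
We have $Z_n\circ h_n=h_n'/Q(x_n)\to0$. Now fix $T>0$ and put $x_n^T=g_nh_n(T)$. By~\eqref{eq:C1}, $\delta(x_n^T)=(1+T+o(1))\delta(x_n)$. So $Q(x_n^T)\leq Q(x_n)$ for large $n$, and therefore $\underline\delta(x_n^T)\geq(1+T+o(1))\epsilon_n$. Observation~\ref{obs:disks}(1) now gives $\norm Z\leq C/(1+T)$ on $B(h(T);r)$, and the Cauchy estimates finish the proof.
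\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:harnack}]
Fix $q\in h(\Hc)$ and $\abs\theta<\pi/2$. Near $\xi=\varphi(q)$, the function $\delta$ increases in the direction $e^{i\theta}e_1$. So $q$ has a neighborhood, independent of $t>0$, on which $F_n^{te^{i\theta}}$ is defined for large $n$. Close to $q$ these maps converge to $\exp(te^{i\theta}Z)$, which fixes $q$. By the Cauchy estimates, each Taylor coefficient of $\exp(te^{i\theta}Z)$ at $q$ is bounded independently of $t>0$.

In particular, the linear maps $\exp(te^{i\theta}dZ(q))$, $t>0$, are bounded. Since $\theta$ is arbitrary, the eigenvalues of $dZ(q)$ lie in $(-\infty,0]$. So the holomorphic function $\operatorname{tr}dZ(h(\zeta))$ is real, hence constant, and it is zero by Lemma~\ref{lem:eigen}. Thus $dZ(y)$ is nilpotent. Its exponentials are bounded, so $dZ(y)=0$.

We conclude as in Cartan's uniqueness theorem. If $Z^{(j)}$, $j\geq2$, is the lowest non-zero homogeneous term of $Z$ at $y$, then $\exp(tZ)=\id+tZ^{(j)}+\cdots$. This has an unbounded Taylor coefficient, which is a contradiction.
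\end{proof}

\section{Rescaling}

\begin{proposition}\label{prop:rescaling}
Suppose $x_n\in\Omega$ converges to $\xi\in\partial\Omega$, $g_n\in G$, and $g_n^{-1}x_n\to y\in\Omega$. After passing to a subsequence, $g_n$ converges to a map $\varphi:\Omega\to\partial\Omega$. Moreover, there exist a nowhere vanishing holomorphic vector field $Y$ on $\Omega$ and a continuous function $\mu:\Omega\to(0,\infty)$ with $\mu(y)=1$ such that:
\begin{enumerate}
\item For every continuous vector field $v$ on an open set $U\subset X$,
\[
\delta(x_n)\,g_n^*v\longrightarrow(\omega(v)\circ\varphi)\,\mu Y
\]
locally uniformly on $\varphi^{-1}(U)$.
\item $Y$ is semicomplete, $iY\in\gL$, $\ad(iY)$ is nilpotent, and $d\varphi(Y)=0$.
\item In an adapted chart at $\xi$,
\[
g_n^{-1}\big(x_n+\delta(x_n)\zeta e_1\big)\longrightarrow\exp(\zeta Y)y
\]
locally uniformly on $\Hc$. As $t\downarrow-1$, the point $\exp(tY)y$ leaves every compact subset of $\Omega$.
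\end{enumerate}
\end{proposition}

We prove this in three stages. Put $\delta_n=\delta(x_n)$ and pass to a subsequence with $g_n\to\varphi$. By Proposition~\ref{prop:harnack}, the functions $(\delta\circ g_n)/\delta_n$ are locally uniformly bounded above and away from zero. In particular $\varphi(\Omega)\subset\partial\Omega$.

\subsection{The limit of the normal field}
Fix a continuous vector field $\mathbf n$ on $X$ with $\omega(\mathbf n)=1$ near $\partial\Omega$. For $v$ as in (1), Observation~\ref{obs:disks}(2) shows that
\[
\delta_ng_n^*v-(\omega(v)\circ g_n)\,\delta_ng_n^*\mathbf n\longrightarrow0
\]
locally uniformly on $\varphi^{-1}(U)$. Cover $\partial\Omega$ by finitely many adapted charts. For each of them, the holomorphic fields $\delta_ng_n^*e_1$ are locally bounded by Observation~\ref{obs:disks}(1). So, along a subsequence, $\delta_ng_n^*\mathbf n$ converges locally uniformly to a continuous vector field $W$ on $\Omega$, and
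\begin{equation}\label{eq:W}
\delta_ng_n^*v\longrightarrow(\omega(v)\circ\varphi)\,W\quad\text{on }\varphi^{-1}(U).
\end{equation}
In particular, $(\omega(e_1)\circ\varphi)W$ is holomorphic for every adapted chart.

\begin{lemma}\label{lem:halfplanes}
For each $x\in\Omega$ there exist $b>0$ and a holomorphic map $h_x:\Hc\to\Omega$ such that $h_x(0)=x$, $\varphi\circ h_x$ is constant, $h_x'=bW\circ h_x$, and
\begin{equation}\label{eq:far}
\abs{\log\frac{1+\Real\zeta}{1+\Real\zeta'}}\leq C+C\dist(h_x(\zeta),h_x(\zeta')).
\end{equation}
Moreover, $W$ vanishes nowhere.
\end{lemma}

\begin{proof}
Apply Observation~\ref{obs:disks}(3) to the points $g_nx\to\varphi(x)$, along a further subsequence on which $\delta(g_nx)/\delta_n$ has a limit $b$. The formula for $h_x'$ follows from~\eqref{eq:W}, since $\omega_{\varphi(x)}(e_1)=1$ in a chart adapted at $\varphi(x)$. The estimate follows from~\eqref{eq:C1} and Proposition~\ref{prop:harnack}. So $h_x$ is a non-constant integral curve of the holomorphic field $b(\omega(e_1)\circ\varphi)W$, and hence $W(x)\neq0$.
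\end{proof}

For $x=y$ we use the points $x_n$ in place of $g_ny$. Then $b=1$, and we write $h=h_y$. Observation~\ref{obs:disks}(1), Equation~\eqref{eq:C1}, and Proposition~\ref{prop:harnack} give
\begin{equation}\label{eq:small}
\norm W\leq C/(1+T)\quad\text{on }B(h(T);r)\text{ for all }T>0.
\end{equation}

\subsection{Making the limit holomorphic}
For smooth boundaries, the next lemma is the familiar fact that the normal rotates harmonically along a disk in a pseudoconvex boundary; see~\cite{BF1981}.

\begin{lemma}\label{lem:harmonic}
For every adapted chart $U$, the function $\vartheta=\arg(\omega(e_1)\circ\varphi)$ is pluriharmonic on $\varphi^{-1}(U)$.
\end{lemma}

\begin{proof}
Both $\Omega$ and $U$ are complete hyperbolic. So the components of $\Omega\cap U$ are complete hyperbolic, and hence pseudoconvex~\cite{W1967}.

Restrict $\varphi$ and $\vartheta$ to a closed analytic disk in $\varphi^{-1}(U)$, parametrized by $\lambda\in\overline\Db$. Note that $\abs\vartheta\leq\pi/6$. Given $0<\epsilon<\pi/6$, choose a polynomial $P$ with $\abs{\vartheta+\Imag P}\leq\epsilon$ on $\partial\Db$. Then $\abs{\vartheta+\Imag P}<\pi/2$ on $\overline\Db$. For $t>0$, the open set
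\[
\big\{(\lambda,\zeta)\in\Db\times\Cb:\varphi(\lambda)+te^{P(\lambda)}(1+\zeta)e_1\in\Omega\cap U\big\}
\]
is pseudoconvex, and it contains $\Db\times\{0\}$ when $t$ is small. Let $\rho_t(\lambda)$ be the radius of the largest disk about $0$ in its fiber over $\lambda$. By Hartogs' theorem, $-\log\rho_t$ is subharmonic.

Since $\delta$ is $\Cc^1$ and $\delta\circ\varphi=0$, we have $\rho_t\to\cos(\vartheta+\Imag P)$ uniformly as $t\to0$. The maximum principle for $-\log\cos(\vartheta+\Imag P)$ now gives $\abs{\vartheta+\Imag P}\leq\epsilon$ on $\overline\Db$. Thus $\vartheta$ is harmonic on the disk.
\end{proof}

\begin{lemma}\label{lem:descent}
We can write $W=\mu Y$ with $Y$ holomorphic on $\Omega$, $\mu>0$, and $\mu(y)=1$. The function $\mu$ is constant along each $h_x$, the field $Y$ is semicomplete, and $iY$ is complete.
\end{lemma}

\begin{proof}
Locally $\vartheta=\Imag f$ with $f$ holomorphic. Then $e^{-f}(\omega(e_1)\circ\varphi)W$ is holomorphic and is a positive multiple of $W$. Two such fields on a connected set differ by a constant factor. So on the universal cover $\wt\Omega$, the lift of $W$ equals $\wt\mu\wt Y$ with $\wt Y$ holomorphic and $\wt\mu>0$. We normalize $\wt\mu$ to be $1$ at a lift $\wt y$ of $y$.

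Along a lift of $h_x$, the function $\wt\mu$ is holomorphic and positive, hence constant. So these lifts are the complex trajectories of $\wt Y$, up to positive changes of scale. It follows that $\wt Y$ is semicomplete and $i\wt Y$ is complete. Also, $\wt h(\zeta)=\exp(\zeta\wt Y)\wt y$ is a lift of $h$.

Let $\gamma$ be a deck transformation. Then $\gamma_*\wt Y=\chi\wt Y$ for a constant $\chi>0$, and it remains to show that $\chi=1$.

\medskip
\noindent\textbf{Claim:} $K_{\wt\Omega}\big(\wt h(it),\gamma\wt h(it)\big)$ is bounded for $t\in\Rb$.
\medskip

The argument is a variant of one in~\cite[Section 3]{Z2019}. Since $\overline\Omega$ is a compact manifold with boundary, $\Omega$ deformation retracts onto a compact subset, and the inclusion $\Omega\to\overline\Omega$ is a homotopy equivalence. On that compact subset, each element of $\overline G$ is homotopic to any nearby automorphism. So every element of $\overline G$ is a homotopy equivalence $\Omega\to\overline\Omega$.

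Let $\ell_t\in\pi_1(\Omega,h(it))$ be the class obtained by projecting a path from $\wt h(it)$ to $\gamma\wt h(it)$. Since $\varphi\circ h\equiv\xi$, the class $\varphi_*\ell_t\in\pi_1(\overline\Omega,\xi)$ does not depend on $t$. Given any sequence $t_j$, pass to a subsequence and choose $f_j\in G$ so that $q_j=f_j^{-1}h(it_j)\to q\in\Omega$ and $\varphi\circ f_j\to\psi\in\overline G$. Then $\psi(q)=\xi$, so there is a smooth loop $\beta$ at $q$ with $[\psi\circ\beta]=\varphi_*\ell_0$.

Choose loops $\beta_j$ at $q_j$, of bounded length, converging uniformly to $\beta$. For large $j$ we have $[\varphi\circ f_j\circ\beta_j]=[\psi\circ\beta]$. As $\varphi_*$ is injective, $f_j\circ\beta_j$ represents $\ell_{t_j}$. These loops have bounded length, which proves the Claim.

Now suppose $\chi\neq1$. The distance in the Claim equals $K_{\wt\Omega}(\wt h(i(1-\chi)t),\gamma\wt y)$, so $\wt h(i\Rb)$ is relatively compact. Given $\epsilon>0$, some segment $\wt h(i[-s,s])$ is therefore $\epsilon$-dense in it. The map $\exp(T\wt Y)$ does not increase $K_{\wt\Omega}$, and the diameter of $T+i[-s,s]$ in $\Hc$ tends to $0$ as $T\to\infty$. Hence the diameter of $h(T+i\Rb)$ tends to $0$.

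Choose $f_T\in G$ with $f_Th(T)\in L$. A subsequence of the maps $\zeta\mapsto f_Th(T\zeta)$ converges on $\{\Real\zeta>0\}$. The limit is constant on $1+i\Rb$, hence constant. So along this subsequence $\dist(h(T),h(\tau T))\to0$ for each fixed $\tau>1$. For large $\tau$ this contradicts~\eqref{eq:far}.
\end{proof}

\subsection{The proof of Proposition~\ref{prop:rescaling}}
By~\eqref{eq:W} and Lemmas~\ref{lem:halfplanes} and~\ref{lem:descent}, only the nilpotency remains to be shown.

Let $T>0$ and use an adapted chart at $\xi$. On $B(h(T);2r)$, the function $(\omega(e_1)\circ\varphi)\mu$ is holomorphic, has positive real part, and equals $1$ at the center. By the Schwarz lemma, $\mu\geq C^{-1}$ on $B(h(T);r)$. So~\eqref{eq:small} gives $\norm Y\leq C/(1+T)$ on this ball. If $f_T\in G$ and $f_Th(T)\in L$, it follows that $(f_T)_*(iY)\to0$ in $\gL$. Hence $\ad(iY)$ has the same characteristic polynomial as $0$. \qed

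\section{The domain is a product}

\begin{proposition}\label{prop:product}
There exist a bounded symmetric domain $D$ of positive dimension and a compact complex manifold $N$ such that $\Omega\cong D\times N$. The identity component of $G$ is $\Aut_0(D)\times\{\id\}$, and it has finite index in $G$.
\end{proposition}

Here $\Aut_0(D)$ is the identity component of $\Aut(D)$. To prove the proposition, define
\[
\Nc=\{A\in\gL:-iA\text{ is semicomplete}\}\quad\text{and}\quad\sL=\Nc-\Nc.
\]
By Lemma~\ref{lem:fields}, $\Nc$ is a closed convex cone with $\Nc\cap-\Nc=\{0\}$. It is $G$-invariant, so $\sL$ is an ideal of $\gL$. It contains $iY$ for every field $Y$ from Proposition~\ref{prop:rescaling}, so $\sL\neq0$.

Let $S\leq G$ be the connected subgroup with Lie algebra $\sL$. Let $\Sigma$ be the semigroup generated by the maps $\exp(-iA)$ with $A\in\Nc$. Its elements are locally biholomorphic self-maps of $\Omega$.

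\subsection{Semisimplicity}
The next lemma is where we use rescaling at all boundary points.

\begin{lemma}\label{lem:inward}
After enlarging $L$, for every $x\in\Omega$ there exists $\sigma\in\Sigma$ with $\sigma(x)\in L$.
\end{lemma}

\begin{proof}
It is enough to show that every $x$ close to $\partial\Omega$ admits $\sigma\in\Sigma$ with $\delta(\sigma x)\geq2\delta(x)$. Suppose this fails along a sequence $x_n\to\xi\in\partial\Omega$, and apply Proposition~\ref{prop:rescaling}. For fixed $T>0$, put $\sigma_n=g_n\exp(TY)g_n^{-1}\in\Sigma$. Then
\[
\dist\big(\sigma_nx_n,\ x_n+T\delta(x_n)e_1\big)\to0.
\]
By~\eqref{eq:C1} and Proposition~\ref{prop:harnack}, $\delta(\sigma_nx_n)\geq C^{-1}T\delta(x_n)$ for large $n$, where $C$ does not depend on $T$. Taking $T=2C$ gives a contradiction.
\end{proof}

\begin{lemma}
$\sL$ is semisimple.
\end{lemma}

\begin{proof}
Let $A'$ belong to an abelian ideal of $\sL$ and let $A\in\Nc$. Then $e^{t\ad A'}A=A+t[A',A]$ lies in $\Nc$ for all real $t$. Hence $\pm[A',A]\in\Nc$, and so $[A',A]=0$. Thus every abelian ideal lies in the center $\zL$ of $\sL$, and it suffices to show that $\zL=0$.

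The center is $G$-invariant, and $d\sigma(A)=A\circ\sigma$ for $A\in\zL$ and $\sigma\in\Sigma$. Suppose that $A\in\zL$ vanishes at a point $x$. Given $g\in G$, choose $\sigma\in\Sigma$ with $\sigma gx\in L$. Then $g_*A$ vanishes at $\sigma gx$, and its linearization there is conjugate to $dA(x)$. By Lemma~\ref{lem:fields}(3) the orbit $\{g_*A\}$ is bounded, so $A=0$.

Thus non-zero elements of $\zL$ have no zeros. By compactness, $\abs A_{\gL}\leq C\norm{A(q)}$ for all $A\in\zL$ and $q\in L$. Now fix any $A\in\zL$ and $x\in\Omega$. With $g$ and $\sigma$ as above, \eqref{eq:metrics} gives
\[
\abs{g_*A}_{\gL}\leq C\norm{(g_*A)(\sigma gx)}\leq C\norm{(g_*A)(gx)}=C\norm{A(x)}.
\]
So again $A=0$.
\end{proof}

\subsection{The compact factor}
Fix a Cartan decomposition $\sL=\kL\oplus\pL$, and let $K\leq S$ be the connected subgroup with Lie algebra $\kL$. Then $S=\exp(\pL)K$, and $K$ acts on $\sL$ through a compact group. As usual for invariant cones~\cite{V1980}, we average an interior point of $\Nc\subset\sL$ over this group. The result is an interior point $A_0$ fixed by $K$.

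If $A\in\sL$ is small, then $A_0\pm A\in\Nc$, and so $g_*A_0\pm g_*A\in\Nc$ for all $g\in G$. Since $\Nc$ is closed and contains no line, it follows that
\begin{equation}\label{eq:order}
\abs{g_*A}_{\gL}\leq C\abs{g_*A_0}_{\gL}\abs A_{\gL}\quad\text{for all }g\in G\text{ and }A\in\sL.
\end{equation}
A non-zero element of $\pL$ has a non-zero real eigenvalue on $\sL$. So by~\eqref{eq:order} it cannot commute with $A_0$. The $\pL$-component of $A_0$ commutes with $\kL$, hence with $A_0$, and is therefore zero. Thus $A_0$ is central in $\kL$ and $\ad A_0$ is invertible on $\pL$.

Define $N=\{x\in\Omega:A_0(x)=0\}$.

\begin{lemma}\label{lem:N}
$N$ is a non-empty connected closed complex submanifold and a deformation retract of $\Omega$. For $p\in N$, the eigenvalues of $dA_0(p)$ lie in $-i[0,\infty)$ and do not depend on $p$. The elements of $\sL$ vanishing at $p$ are exactly those of $\kL$.
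\end{lemma}

\begin{proof}
Fix $x\in\Omega$ and put $x_t=\exp(-itA_0)x$. This trajectory extends holomorphically to $\Real t>0$, so $\norm{A_0(x_t)}\leq C/t$. Choose $g_t\in G$ with $g_tx_t\in L$, and put $A_t=(g_t)_*A_0$.

Suppose $\abs{A_t}_{\gL}\to\infty$ along a sequence $t\to\infty$. Then a limit of $A_t/\abs{A_t}_{\gL}$ is a non-zero nilpotent element of $\sL$ with a zero in $L$. This contradicts Lemma~\ref{lem:fields}(3). So by~\eqref{eq:order} the automorphisms $(g_t)_*$ of $\sL$ are bounded. They have determinant $\pm1$, and the image of $G$ in $\Aut(\sL)$ is open, hence closed. Therefore a subsequence of $A_t$ converges to $g_*A_0$ for some $g\in G$. This field has a zero in $L$, so $N\neq\emptyset$.

Let $p\in N$. The stabilizer of $p$ is compact, so there are holomorphic coordinates at $p$ in which
\[
-iA_0=-\sum_ja_jz_j\,\partial/\partial z_j,\qquad a_j\in\Rb.
\]
The maps $\exp(-itA_0)$, $t\geq0$, have bounded differentials at $p$, so $a_j\geq0$. Hence $N$ is a submanifold, the eigenvalues are locally constant on $N$, and $\exp(-itA_0)$ converges near $p$ as $t\to\infty$. By normality and the identity theorem, it converges locally uniformly on $\Omega$ to a retraction onto $N$. So $N$ is a deformation retract of $\Omega$, and in particular it is connected.

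If $p\in N$ and $gp\in L$, then $\abs{g_*A_0}_{\gL}\leq C$ by Lemma~\ref{lem:fields}(3). So by~\eqref{eq:order} each $A\in\sL$ has bounded length along $N$. If $A\in\kL$, then $A$ commutes with $A_0$ and is therefore tangent to $N$. By Lemma~\ref{lem:fields}(2) it vanishes on $N$. Finally, by Lemma~\ref{lem:fields}(3) no non-zero element of $\pL$ has a zero.
\end{proof}

So we can define $D=S/K$ and
\[
\Psi:D\times N\to\Omega,\qquad\Psi(sK,p)=sp.
\]
Notice that $\dim D>0$, because $\sL$ contains non-zero nilpotent elements.

\begin{lemma}\label{lem:embedding}
$D$ has an $S$-invariant complex structure for which $\Psi$ is a proper holomorphic embedding. Moreover, $N$ is compact.
\end{lemma}

\begin{proof}
Let $p\in N$. Evaluation at $p$ embeds $\pL$ in $T_p\Omega$ and intertwines $-\ad A_0$ with $dA_0(p)$. So its image lies in the sum $E_p$ of the eigenspaces of $dA_0(p)$ with non-zero eigenvalue. Since $T_pN=\ker dA_0(p)$, the map $\Psi$ is an immersion.

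The non-zero eigenvalues all lie on the negative imaginary axis, so some real polynomial $P$ takes the value $i$ at each of them. Then $P(dA_0(p))$ is multiplication by $i$ on $E_p$. Hence the orbit $S\cdot p$ is complex. The induced complex structure on $\pL$ is $P(-\ad A_0)$, which does not depend on $p$. So $\Psi$ is holomorphic.

If $sp\in N$, then $s$ normalizes $\kL$ by Lemma~\ref{lem:N}. Thus $s\in K$ and $sp=p$, which shows that $\Psi$ is injective. Next suppose that the points $s_jp_j$ stay in a compact set, where $s_j=\exp(P_j)$ and $P_j\in\pL$. By Lemma~\ref{lem:fields}(3) and~\eqref{eq:order}, the maps $(s_j)_*$ are bounded on $\sL$. So $P_j$ is bounded, and then so is $p_j$. Hence $\Psi$ is proper.

Each orbit $S\cdot p$ with $p\in N$ is a closed complex submanifold tangent to $\sL$, so it is preserved by $\Sigma$. By Lemma~\ref{lem:inward} it meets $L$. Thus $N$ is the projection of the compact set $\Psi^{-1}(L)$.
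\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:product}]
By Lemma~\ref{lem:embedding}, $D$ is a Hermitian symmetric space of non-compact type, that is, a bounded symmetric domain.

Let $H$ be the kernel of $G\to\Aut(\sL)$. It preserves the compact set $N$, so it is compact. It commutes with $S$, and $SH$ has finite index in $G$ because $\Aut(\sL)$ has finitely many components. So the $G$-orbits in the Lie algebra of $H$ are bounded, and $H$ is finite by Lemma~\ref{lem:fields}(2). Therefore $S$ is the identity component of $G$, it has finite index and finite center, and $K$ is a maximal compact subgroup of $S$.

A theorem of Abels~\cite{A1974} says that if a connected Lie group $S$, with maximal compact subgroup $K$, acts smoothly and properly on a manifold, then the manifold is equivariantly diffeomorphic to $S\times_KF$ for a $K$-invariant closed submanifold $F$. Here $F$ is compact, since $S$ acts co-compactly, and $\Omega$ is diffeomorphic to $\pL\times F$.

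So $F$ and $N$ are homotopy equivalent compact manifolds without boundary, and hence they have the same dimension. Therefore $\dim\Omega=\dim D+\dim N$, and the proper embedding $\Psi$ is onto. Finally, $S$ acts only on the first factor, so $S=\Aut_0(D)\times\{\id\}$.
\end{proof}

\section{Siegel domains}

We recall the unbounded model of a symmetric domain. Proofs can be found in~\cite{KW1965}, \cite{L1977}, and~\cite{S1980}; for Jordan algebras see~\cite{FK1994}.

\begin{theorem}\label{thm:siegel}
Every bounded symmetric domain of dimension $k\geq1$ is biholomorphic to a domain
\[
D=\{(w,u)\in V_{\Cb}\times\Cb^{k-m}:\Real w-F(u,u)\in\Lambda\}.
\]
Here $V$ is a Euclidean Jordan algebra of dimension $m\geq1$, with unit $\one$ and symmetric cone $\Lambda$, and $F$ is a Hermitian map with $F(u,u)\in\overline\Lambda\setminus\{0\}$ for $u\neq0$. Let $K$ be the stabilizer of $o=(\one,0)$ in $\Aut_0(D)$.
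\begin{enumerate}
\item In a suitable Iwasawa decomposition of $\Aut_0(D)$ with compact factor $K$, the nilpotent factor acts by unipotent affine maps.
\item There are continuous $\Aut_0(D)$-invariant functions $\sigma_-\leq\sigma_+$ on $TD$, the extreme singular values, with $\sigma_\pm(\lambda v)=\abs\lambda\sigma_\pm(v)$ for $\lambda\in\Cb$. If $c_1,\dots,c_\ell$ is a Jordan frame and $v=(\sum v_jc_j,0)$ is based at $(\sum y_jc_j,0)$ with $y_j>0$, then
\[
\sigma_-(v)=\min_j\abs{v_j}/y_j\quad\text{and}\quad\sigma_+(v)=\max_j\abs{v_j}/y_j.
\]
\end{enumerate}
\end{theorem}

Every Jordan frame sums to $\one$, and every $a\in\overline\Lambda$ has the form $\sum a_jc_j$ with $a_1\geq\dots\geq a_\ell\geq0$ for some Jordan frame. If $m=1$, then $D$ is biholomorphic to $\Bb_k$.

\begin{lemma}\label{lem:translation}
Suppose $Y$ is a semicomplete vector field on $D$, $iY$ is complete, and $\ad(iY)$ is nilpotent. Then $Y$ is conjugate under $K$ to a constant vector field $(a,0)$ with $a\in\overline\Lambda$.
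\end{lemma}

\begin{proof}
Every nilpotent element of a real semisimple Lie algebra is $K$-conjugate into the nilpotent Iwasawa subalgebra. So we may assume that $Y$ is affine with nilpotent linear part. Each trajectory $(w(\zeta),u(\zeta))$ is then a polynomial in $\zeta$, and it lies in $D$ for $\Real\zeta\geq0$. For $\lambda$ in the open dual cone of $\Lambda$,
\[
\Real\lambda(w(\zeta))>\lambda(F(u(\zeta),u(\zeta)))\geq C_\lambda^{-1}\abs{u(\zeta)}^2.
\]
A polynomial with positive real part on the right half-plane has the form $b_0+b_1\zeta$ with $b_1\geq0$. So $w'(0)\in\overline\Lambda$. Also $\abs{u(\zeta)}^2=O(\abs\zeta)$, so $u$ is constant. The $w$-component of $Y$ is thus holomorphic with values in $\overline\Lambda\subset V$, and hence it is constant.
\end{proof}

\section{The symmetric factor is a ball}

\begin{proposition}\label{prop:ball}
If $\partial\Omega$ is $\Cc^{1,\alpha}$ for some $\alpha>0$, then the domain $D$ in Proposition~\ref{prop:product} is biholomorphic to a ball.
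\end{proposition}

Identify $\Omega$ with $D\times N$, where $D$ is as in Theorem~\ref{thm:siegel}, and let $\pi:\Omega\to D$ be the projection. For $v\in T\Omega$ we write $\sigma_\pm(v)=\sigma_\pm(d\pi(v))$. From now on $\norm\cdot$ is the product of the Bergman metric of $D$ and a Hermitian metric on $N$. This metric is $S$-invariant and bi-Lipschitz to the previous one.

Given $x_n\to\xi\in\partial\Omega$, choose $g_n\in S$ with $g_n^{-1}x_n\in\{o\}\times N$, and apply Proposition~\ref{prop:rescaling} along a subsequence. By Lemma~\ref{lem:translation}, after composing the $g_n$ with a fixed element of $K$, we have
\begin{equation}\label{eq:normal}
y=(o,p),\qquad Y=(a,0,0),\qquad a=\sum a_jc_j,\quad1=a_1\geq\dots\geq a_\ell\geq0.
\end{equation}
To see that $a_1=1$, note that $\one+ta$ leaves $\Lambda$ at $t=-1/a_1$, and use Proposition~\ref{prop:rescaling}(3). Every rescaling below is normalized in this way.

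\subsection{A normal line of maximal rank}

\begin{lemma}\label{lem:degree}
There is a sequence $x_n\to\xi\in\partial\Omega$ for which $a=\one$ in~\eqref{eq:normal}.
\end{lemma}

\begin{proof}
Choose a compactly supported smooth vector field $\nu$ on $X$ with $\abs{\omega(\nu)-1}<1/2$ near $\partial\Omega$, and let $\phi_t$ be its flow. There is $t_0>0$ such that $\delta(\phi_tx)\geq\delta(x)+t/2$ for $0\leq t\leq t_0$ and all $x\in\Omega$ close to $\partial\Omega$. We claim that if $x$ is close enough to $\partial\Omega$, then
\begin{equation}\label{eq:moves}
d\pi(\nu(x))\neq0\quad\text{and}\quad\pi(\phi_tx)\neq\pi(x)\text{ for }0<t\leq t_0.
\end{equation}

Suppose this fails for points $x_n\to\xi$ and times $t_n$, where $t_n=0$ if the first condition fails. Since $N$ is compact, $\dist(x_n,\phi_{t_n}x_n)$ is bounded. So $t_n\leq C\delta(x_n)$ by Proposition~\ref{prop:harnack}. Rescale along $x_n$ and consider the curves
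\[
\gamma_n(s)=g_n^{-1}\phi_{s\delta(x_n)}(x_n),\qquad0\leq s\leq t_n/\delta(x_n).
\]
They have bounded speed by Observation~\ref{obs:disks}(1), so they stay in a compact set. Also $\varphi\circ\gamma_n\to\xi$ uniformly. By Proposition~\ref{prop:rescaling}(1),
\[
(\pi\circ\gamma_n)'=\omega_\xi(\nu)\,\mu(\gamma_n)\,(a,0)+o(1)
\]
uniformly. So some real linear functional has positive derivative along $\pi\circ\gamma_n$ for large $n$. This contradiction proves~\eqref{eq:moves}.

Now fix $p_0\in N$ and a diffeomorphism $D\cong\Rb^{2k}$. On a large sphere about the origin, define
\[
H_t(z)=\frac{\pi(\phi_t(z,p_0))-z}{t}\quad(0<t\leq t_0),\qquad H_0(z)=d\pi(\nu(z,p_0)).
\]
By~\eqref{eq:moves} this is a homotopy of maps into $\Rb^{2k}\setminus\{0\}$. The points $\phi_{t_0}(z,p_0)$ lie in the fixed compact set $\{\delta\geq t_0/2\}$. So if the sphere is large, $H_{t_0}$ is homotopic to $z\mapsto-z$. Hence $H_0$ is not null-homotopic.

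Translating the vector $(\one,0)\in T_oD$ by the solvable Iwasawa subgroup gives a vector field $E$ on $D$ with $\sigma_-(E)=\sigma_+(E)=1$. On the sphere, $-E$ is null-homotopic in $\Rb^{2k}\setminus\{0\}$. So the linear homotopy from $H_0$ to $-E$ has a zero, and at that point $H_0$ is a positive multiple of $E$.

Letting the sphere grow, we obtain $x_n\to\xi\in\partial\Omega$ with $\sigma_-(\nu(x_n))=\sigma_+(\nu(x_n))$. Rescale along this sequence. Proposition~\ref{prop:rescaling}(1) gives $\sigma_-(Y(y))=\sigma_+(Y(y))$, so $a_\ell=a_1=1$.
\end{proof}

Fix this point $\xi$ and an adapted chart $U$ at $\xi$. For $x\in\Omega\cap U$, let $R(x)$ be the value of $\sigma_-$ on the vector $\delta(x)e_1\in T_x\Omega$.

\begin{lemma}\label{lem:persist}
If $t_n\downarrow0$, then every rescaling along the points $t_ne_1$ has $a=\one$.
\end{lemma}

\begin{proof}
Take any $x_n'\to\xi$ and $s_n\to s$ in $[0,1]$, and rescale along $x_n'$. Proposition~\ref{prop:rescaling}(3), Equation~\eqref{eq:C1}, and Theorem~\ref{thm:siegel}(2) give
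\[
R(x_n')\to a_\ell\quad\text{and}\quad R\big(x_n'+s_n\delta(x_n')e_1\big)\to\frac{(1+s)a_\ell}{1+sa_\ell}.
\]
Therefore, as $x\to\xi$,
\[
R\big(x+s\delta(x)e_1\big)=\frac{(1+s)R(x)}{1+sR(x)}+o(1)\quad\text{uniformly in }s\in[0,1].
\]
So for $0<\eta<1/2$ there is a ball $U_\eta$ about $\xi$ with the following property. If $x\in\Omega\cap U_\eta$ and $R(x)\geq1-\eta$, then $R\geq1-2\eta$ on the segment from $x$ to $x+\delta(x)e_1$, and $R\geq1-\eta$ at its endpoint. By iteration, $R\geq1-2\eta$ on the ray $x+te_1$, $t\geq0$, until it leaves $U_\eta$.

Apply this to the points $x_n$ of Lemma~\ref{lem:degree}, for which $R(x_n)\to1$, and let $n\to\infty$. We get $R(te_1)\geq1-2\eta$ for all small $t>0$. Since $\eta$ is arbitrary, every rescaling along this line has $a_\ell=1$.
\end{proof}

\subsection{Growth along the normal line}
For non-zero $v\in\Cb^d$ and small $t>0$, regard $v$ as a tangent vector at the point $te_1$ and define
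\[
f_v(t)=\norm v^2_{te_1}\quad\text{and}\quad q_v(t)=f_v(t/2)/f_v(t).
\]

\begin{lemma}\label{lem:growth}\
\begin{enumerate}
\item As $t\to0$, we have $q_v(t/2)\geq6-8/q_v(t)-o(1)$ uniformly in $v$.
\item If $m\geq2$, then there are $t_n\to0$ and non-zero $v_n\in\ker dz_1$ with $q_{v_n}(t_n)\to4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t_n\to0$ and rescale along $x_n=t_ne_1$. Then $\delta(x_n)/t_n\to1$, and $Y=(\one,0,0)$ by Lemma~\ref{lem:persist}.

Every complex line in the direction $(\one,0)$ meets $D$ in a half-plane, and $d\varphi(Y)=0$. So for each $p'\in N$, the map $\varphi(\cdot,p')$ extends to a holomorphic map $\Cb^k\to X$, which must be constant. By Proposition~\ref{prop:rescaling}(1), the fields $t_ng_n^*e_1$ converge on $\varphi^{-1}(U)$ to $\kappa Y$, where $\kappa=(\omega(e_1)\circ\varphi)\mu$. The function $\kappa$ is holomorphic and has constant argument on each slice $D\times\{p'\}$. So it depends only on $p'$, and $\kappa(p)=1$.

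The flow of $t_ng_n^*e_1$ is conjugate by $g_n$ to translation by multiples of $t_ne_1$. For fixed $\tau>0$, its time $\tau-1$ map converges near $y$, together with its derivatives, to
\[
(w,u,p')\longmapsto\big(w+(\tau-1)\kappa(p')\one,\ u,\ p'\big).
\]
Let $v_n$ be any non-zero vectors, based at $x_n$. After scaling them and passing to a subsequence, $dg_n^{-1}(v_n)$ converges to a unit vector $(v_w,v_u,v_N)$ at $y$. The maps $(w,u)\mapsto(\tau w,\sqrt\tau e^{i\theta}u)$ are automorphisms of $D$. So, measuring lengths at $y$, we find that $f_{v_n}(\tau t_n)$ converges to
\[
f(\tau)=\tau^{-2}\norm{v_w+(\tau-1)\,d\kappa(v_N)\one}^2+\tau^{-1}\norm{v_u}^2+\norm{v_N}^2>0.
\]
This has the form $b_2\tau^{-2}+b_1\tau^{-1}+b_0$ with $b_0\geq0$. Hence
\[
f(1/4)-6f(1/2)+8f(1)=3b_0\geq0.
\]
Divide by $f(1/2)$. Since $t_n$ and $v_n$ were arbitrary, this proves (1).

If $m\geq2$, then the $m$-dimensional space $dg_n(V_{\Cb}\times0\times0)\subset T_{x_n}\Omega$ contains a non-zero vector $v_n\in\ker dz_1$. For this choice $v_u=0$ and $v_N=0$. So $f(\tau)=\tau^{-2}$, which proves (2).
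\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ball}]
We may assume that $\alpha\leq1$. Suppose $m\geq2$, and choose $\lambda$ with $4^{1/(1+\alpha)}<\lambda<4$. Then $2<\lambda<4$, so $6-8/\lambda>\lambda$. By Lemma~\ref{lem:growth}(1), for all small $t$ and all $v$, the inequality $q_v(t)\geq\lambda$ implies $q_v(t/2)\geq\lambda$. So Lemma~\ref{lem:growth}(2) provides $t_*>0$ and a non-zero $v\in\ker dz_1$ with
\[
f_v(2^{-j}t_*)\geq\lambda^jf_v(t_*)\quad\text{for all }j\geq0.
\]

On the other hand, $\delta$ is $\Cc^{1,\alpha}$, so
\[
\delta(te_1+\zeta v)\geq t-C(t+\abs\zeta)^{1+\alpha}.
\]
For small $t$, the right-hand side is positive on a disk $\abs\zeta<c\,t^{1/(1+\alpha)}$, with $c>0$ independent of $t$. By~\eqref{eq:metrics}, $f_v(t)\leq Ct^{-2/(1+\alpha)}$. Thus $\lambda^j\leq C\,4^{j/(1+\alpha)}$ for all $j$, which is a contradiction. So $m=1$ and $D$ is a ball.
\end{proof}

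\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}

Propositions~\ref{prop:product} and~\ref{prop:ball} together give Theorem~\ref{thm:main}.

Part (1) of the corollary and the first case of part (2) follow at once. For the second case, suppose $\dim N>0$ and let $\xi\in\partial\Omega$. Rescale along a sequence converging to $\xi$, so that $\varphi(o,p)=\xi$. The map $\varphi(o,\cdot):N\to\partial\Omega$ is not constant, since otherwise the compact manifolds $g_n(\{o\}\times N)$ would eventually lie in one chart. So $\xi$ lies on a non-constant analytic disk in $\partial\Omega$.

For part (3), write $M=\Gamma\backslash\Omega$. By Proposition~\ref{prop:product}, a finite index subgroup $\Gamma'\leq\Gamma$ acts only on the ball factor. Then $\Gamma'\backslash\Omega=(\Gamma'\backslash\Bb_k)\times N$. \qed

\begin{thebibliography}{CFKW02}

\bibitem[Abe74]{A1974} H. Abels, Parallelizability of proper actions, global $K$-slices and maximal compact subgroups, \emph{Math. Ann.} 212 (1974), 1--19.

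\bibitem[AB11]{AB2011} L. Arosio and F. Bracci, Infinitesimal generators and the Loewner equation on complete hyperbolic manifolds, \emph{Anal. Math. Phys.} 1 (2011), 337--350.

\bibitem[BF81]{BF1981} E. Bedford and J. E. Forn{\ae}ss, Complex manifolds in pseudoconvex boundaries, \emph{Duke Math. J.} 48 (1981), 279--288.

\bibitem[CFKW02]{CFKW2002} W. S. Cheung, S. Fu, S. G. Krantz, and B. Wong, A smoothly bounded domain in a complex surface with a compact quotient, \emph{Math. Scand.} 91 (2002), 82--90.

\bibitem[FK94]{FK1994} J. Faraut and A. Kor\'anyi, \emph{Analysis on symmetric cones}, Oxford University Press, 1994.

\bibitem[Fra89]{F1989} S. Frankel, Complex geometry of convex domains that cover varieties, \emph{Acta Math.} 163 (1989), 109--149.

\bibitem[Fra95]{F1995} S. Frankel, Locally symmetric and rigid factors for complex manifolds via harmonic maps, \emph{Ann. of Math.} 141 (1995), 285--300.

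\bibitem[GKK02]{GKK2002} H. Gaussier, K.-T. Kim, and S. G. Krantz, A note on the Wong--Rosay theorem in complex manifolds, \emph{Complex Var. Theory Appl.} 47 (2002), 761--768.

\bibitem[Kob98]{K1998} S. Kobayashi, \emph{Hyperbolic complex spaces}, Springer, 1998.

\bibitem[KW65]{KW1965} A. Kor\'anyi and J. A. Wolf, Realization of Hermitian symmetric spaces as generalized half-planes, \emph{Ann. of Math.} 81 (1965), 265--288.

\bibitem[KLW]{KLW} L. Kuai, K. Liu, and Y. Wu, Rigidity of complex bounded domains with finite-volume quotients, arXiv:1801.00459 (revised version).

\bibitem[Loo77]{L1977} O. Loos, \emph{Bounded symmetric domains and Jordan pairs}, lecture notes, University of California, Irvine, 1977.

\bibitem[Nad90]{N1990} A. M. Nadel, Semisimplicity of the group of biholomorphisms of the universal covering of a compact complex manifold with ample canonical bundle, \emph{Ann. of Math.} 132 (1990), 193--211.

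\bibitem[New25]{N2025} N. Newsome, Bounded domains on Kobayashi hyperbolic manifolds covering compact complex manifolds, arXiv:2504.03935.

\bibitem[Ope26]{O2026} OpenAI, Semialgebraic universal covers of normal projective varieties, preprint, 2026, github.com/openai/math.

\bibitem[Pal61]{P1961} R. S. Palais, On the existence of slices for actions of non-compact Lie groups, \emph{Ann. of Math.} 73 (1961), 295--323.

\bibitem[Ros79]{R1979} J.-P. Rosay, Sur une caract\'erisation de la boule parmi les domaines de $\Cb^n$ par son groupe d'automorphismes, \emph{Ann. Inst. Fourier} 29 (1979), 91--97.

\bibitem[Sat80]{S1980} I. Satake, \emph{Algebraic structures of symmetric domains}, Iwanami Shoten and Princeton University Press, 1980.

\bibitem[Vin80]{V1980} E. B. Vinberg, Invariant convex cones and orderings in Lie groups, \emph{Funct. Anal. Appl.} 14 (1980), 1--10.

\bibitem[Won77]{W1977} B. Wong, Characterization of the unit ball in $\Cb^n$ by its automorphism group, \emph{Invent. Math.} 41 (1977), 253--257.

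\bibitem[Wu67]{W1967} H. Wu, Normal families of holomorphic mappings, \emph{Acta Math.} 119 (1967), 193--233.

\bibitem[Zim19]{Z2019} A. Zimmer, Smoothly bounded domains covering compact manifolds, arXiv:1910.05288.

\end{thebibliography}

\end{document}
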